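# Approximating Optimal Update Repairs: Tight Bounds for Functional Dependencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** How well can an efficient algorithm approximate the minimum number of cell changes that make a table satisfy its functional dependencies (FDs)? For $k$ attributes, the best general guarantee is linear in $k$, while the known lower bounds for fixed FD sets are small constants. We prove that the linear loss is necessary: there are fixed FD sets, with left-hand sides of size at most two, for which approximation within $\Omega(k)$ is NP-hard. Under the Unique Games Conjecture, the bound becomes $k-4\sqrt k$, and the ratio $2\,\mathrm{mlc}(\Delta)$ of Livshits, Kimelfeld and Roy is optimal, including its constant. Unary FDs behave differently. For them we give an $O(\sqrt k)$-approximation, and we prove that it is optimal up to a polylogarithmic factor unless $\mathrm P=\mathrm{NP}$.

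## 1 Introduction

A table that violates its functional dependencies (FDs) can always be fixed by overwriting some of its cells. *How close to the minimum number of overwritten cells can a polynomial-time algorithm get?* A fix that attains the minimum is an *optimal update repair*, or *optimal U-repair*. The notion belongs to the repair framework of Arenas et al. [1], and it underlies cost-based data cleaning [4]. Its cost also measures how dirty a table is.

Exact optimization is usually out of reach. Kimelfeld and Livshits [10] recently classified all sets of *unary* FDs, whose left-hand sides are single attributes, and found that all but a few simple forms are NP-hard. Algorithms with guarantees must therefore approximate.

Kolahi and Lakshmanan [12] began the study of approximation in 2009. Every fixed FD set admits a constant ratio, but the known constants grow with the schema. The algorithm of Livshits et al. [13] covers the conflicts by a set of tuples, and isolates each of these tuples using fresh values. Its ratio is $2\,\mathrm{mlc}(\Delta)$, where $\mathrm{mlc}(\Delta)$ is the minimum number of attributes needed to meet every left-hand side. For $k$ attributes, this is at most $2k$. The algorithm never asks which cell of a tuple is wrong, so one might expect a more careful algorithm to do much better.

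We show that, in the worst case over FD sets, no efficient algorithm does. We also show that unary FDs allow a quadratically better ratio, and essentially no more. In the following summary, UGC marks the bounds that use the Unique Games Conjecture. The other lower bounds assume only $\mathrm P\ne\mathrm{NP}$. All entries without a citation are new.

| FD sets | Achievable ratio | Hardness |
|---|---|---|
| $k$ attributes | $2k$ [13] | $\Omega(k)$, and $k-4\sqrt k$ (UGC) |
| $\mathrm{mlc}(\Delta)=m$ | $2m$ [13] | $2m-\varepsilon$ (UGC) |
| unary, $k$ attributes | $O(\sqrt k)$ | $\Omega(\sqrt k/\log^{3/2}k)$ |

## 2 Preliminaries

**Relations and FDs.** We use the notation of [10]. A relation $r$ maps each identifier $i\in\mathsf{tids}(r)$ to a tuple $r[i]$. Values come from an infinite domain, and duplicate tuples are allowed. A *cell* is a pair $(i,A)$ of an identifier and an attribute. The FD $X\to Y$ holds if tuples that agree on $X$ also agree on $Y$. We assume that FDs are nontrivial and have a nonempty left-hand side (lhs). We write $\Delta^+$ for the set of FDs implied by $\Delta$. A value is *private* if it occurs in only one cell.

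**Games.** A *game* is a bipartite multigraph with sides $U$ and $V$, label sets $L$ and $L'$, and a map $\pi_e:L\to L'$ for each edge $e=(u,v)$. A labeling $\ell$ *satisfies* $e$ if $\pi_e(\ell(u))=\ell(v)$. The *value* of the game is the largest fraction of edges satisfied by a labeling. A random vertex of $U$ or $V$ means the corresponding endpoint of a uniformly random edge.

A game is *$J$-smooth* if, for every $u\in U$ and distinct $a,a'\in L$, a random edge $e$ at $u$ has $\pi_e(a)=\pi_e(a')$ with probability at most $1/J$.

**Proposition 1** ([2, 18, 8])**.** *For every $\zeta>0$ and $J\ge1$ there are label sets for which it is NP-hard to distinguish $J$-smooth games of value $1$ from $J$-smooth games of value at most $\zeta$.*

Without smoothness, this is the usual hardness of Label Cover. To add smoothness, sample edges $e_1,\dots,e_J$ and an index $j$. Join $(u_1,\dots,u_J)$ to $(j,u_1,\dots,v_j,\dots,u_J)$ by the map that applies $\pi_{e_j}$ in coordinate $j$ and the identity elsewhere. Fixing $j$ and the other edges shows that the value does not increase.

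We use Khot's Unique Games Conjecture [7] in the following equivalent form [9].

> **UGC.** For every $\zeta\in(0,1/2)$ there is a finite field $\mathbb F_q$ such that it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$, for games with $L=L'=\mathbb F_q$ and maps $\pi_e(a)=a+c_e$.

A random labeling shows that $q\ge1/\zeta$. A proof of this statement was recently announced [17]. We nevertheless indicate where we use it.

**Distributions as instances.** Our reductions describe distributions with polynomially many outcomes, say $M$, and efficiently computable rational probabilities. We take $\lceil pM/\varepsilon_0\rceil$ copies of each outcome of probability $p$. The frequency of every event is then within $\varepsilon_0$ of its probability. The constant $\varepsilon_0$ is chosen last, and all our gaps have slack, so we identify frequencies with probabilities.

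**Fourier analysis.** We follow [16]. For a product distribution on $\{0,1\}^L$, uniform by default, $\hat f(S)$ denotes the coefficient of $f$ at $S\subseteq L$ in the orthonormal product basis. If $f$ is $\{0,1\}$-valued and $y'$ is obtained from a random $y$ by resampling the coordinates in $Z$, then

$$\Pr[f(y)\ne f(y')]=2\sum_{S:\,S\cap Z\ne\emptyset}\hat f(S)^2. \tag{1}$$

We write $\bar y$ for the bitwise complement of $y$, and $\mathrm{Inf}^{\le D}_a(f)=\sum_{S\ni a,\,|S|\le D}\hat f(S)^2$. An *$\eta$-random* set contains each element independently with probability $\eta$. An *$\eta$-noisy copy* of $y$ is obtained by resampling an $\eta$-random set of coordinates.

**Lemma 2** (Rare values)**.** *Let $\eta\in(0,1)$ and $\kappa=\frac1{2-\eta}-\frac12>0$. Let $(F_c)$ and $(F'_c)$ be families of nonnegative functions on $\{0,1\}^L$, each summing pointwise to $1$. If $y'$ is an $\eta$-noisy copy of a uniform $y$, then for every $\tau>0$,*
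$$\sum_{c:\ \mathbb E F_c<\tau}\mathbb E[F_c(y)F'_c(y')]\le\tau^\kappa.$$

*Proof.* Two-function hypercontractivity [16] bounds each term by $\|F_c\|_{2-\eta}\|F'_c\|_{2-\eta}$. This is at most $(\mathbb EF_c\,\mathbb EF'_c)^{1/2+\kappa}\le\tau^\kappa\sqrt{\mathbb EF_c\,\mathbb EF'_c}$. Sum over $c$ and apply Cauchy–Schwarz. ∎

An *$\eta$-random subcube* consists of all points that agree with a uniform point outside an $\eta$-random set. The next lemma is the "It Ain't Over Till It's Over" theorem of Mossel et al. [15], stated for low-degree influences. Appendix A derives this form from theirs.

**Lemma 3.** *For all $\eta,\alpha\in(0,1)$ there are $\gamma\in(0,1/2]$, $\xi>0$ and $D\ge1$ with the following property. Suppose that $F:\{0,1\}^L\to[0,1]$ has $\mathbb EF\le1/2$ and $\mathrm{Inf}_a^{\le D}(F)\le\xi$ for all $a$. Then the average of $F$ over an $\eta$-random subcube is at least $1-\gamma$ with probability at most $\alpha$.*

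## 3 Approximate Update Repairs

### 3.1 Problem Definition

A *consistent update* of $r$ is a relation that has the same schema and identifiers as $r$ and satisfies $\Delta$. Its *cost* is the number of cells in which it differs from $r$. We denote the minimum cost by $\mathrm{opt}(r)$.

> **Problem:** *$\alpha$-approximate U-repair for $\Delta$*
> **Input:** A relation $r$.
> **Goal:** Find a consistent update of cost at most $\alpha\cdot\mathrm{opt}(r)$.

All our lower bounds concern data complexity, so $\Delta$ is fixed. They hold even for estimating the number $\mathrm{opt}(r)$.

### 3.2 State of Affairs

**Upper bounds.** The ratio of Kolahi and Lakshmanan [12] can be quadratic in $k$. Livshits et al. [13] obtain $2\,\mathrm{mlc}(\Delta)$, where the factor $2$ comes from approximating a vertex cover of the conflict graph. Miao et al. [14] reduce this factor to $2-2^{1-|\Delta|}$.

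**Lower bounds.** Kolahi and Lakshmanan [12] show that no constant ratio is achievable when $\Delta$ is part of the input. For particular fixed FD sets, hardness is known for small constant ratios [12, 13]. The dichotomy of [10] concerns exact optimization. To our knowledge, no lower bound polynomial in $k$ was known for fixed FD sets, and no $o(k)$ ratio was known for unary FDs.

### 3.3 Main Results

Our first theorem, together with [13], shows that the best ratio for $k$ attributes is $\Theta(k)$, unless $\mathrm P=\mathrm{NP}$.

**Theorem 4.** *For every $k\ge125$ there is an FD set over at most $k$ attributes, with every lhs of size at most two, for which approximating an optimal U-repair within $k/125$ is NP-hard.*

The second theorem addresses the constants.

**Theorem 5.** *Assume UGC.*

1. *For every $k\ge25$ there is an FD set over at most $k$ attributes, with every lhs of size two, for which approximation within $k-4\sqrt k$ is NP-hard.*
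2. *For every $m\ge1$ and $\varepsilon\in(0,1)$ there is an FD set $\Delta$ with $\mathrm{mlc}(\Delta)=m$ for which approximation within $2m-\varepsilon$ is NP-hard.*

The third shows that left-hand sides of size two are necessary for linear hardness, and determines the exponent for size one.

**Theorem 6.**

1. *For unary FDs, an optimal U-repair can be approximated within $7+7\sqrt{\mathrm{mlc}(\Delta)}=O(\sqrt k)$ in deterministic polynomial time, even if $\Delta$ is part of the input.*
2. *For every sufficiently large $k$ there is a set of unary FDs over at most $k$ attributes for which approximation within $\Omega(\sqrt k/\log^{3/2}k)$ is NP-hard.*

### 3.4 Proof Strategy

A large gap requires relations that can either be repaired with few changes per tuple, or need many changes in a constant fraction of the tuples. In our reductions, a few columns store a labeling of a game, and many other columns test it. The main obstacle is that a repair may write arbitrary values, and giving every tuple a private value makes a test vacuous. We combine tests that force many tuples to share a value with tests that restrict how values are shared. This proves Theorems 4 and 5 (Section 4).

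For unary FDs (Section 5), repairing amounts to solving several multiway-cut problems with shared edges. The algorithm exploits the fact that a tuple of small fractional cost is affected by few of these problems. For hardness, we prove a gap for a simultaneous cut problem and encode it with few attributes.

## 4 Arbitrary Functional Dependencies

### 4.1 Replicating Attributes

Let $\Delta$ be an FD set whose attributes are partitioned into sets $X$ and $Y$. We call the attributes of $Y$ *free*. A set of tuples of $r$ is *fixable* if it can be made to satisfy $\Delta$ by changing only cells of free attributes.

For $w\ge1$, the set $\Delta^w$ consists of $w$ copies of $\Delta$ that share $Y$ and use disjoint copies of $X$. The relation $r^w$ is obtained by repeating the $X$-columns of $r$ accordingly.

**Lemma 7.** *Suppose that $r$ has $N$ tuples.*

1. *If every fixable set omits at least $\beta N$ tuples, then $\mathrm{opt}(r^w)\ge w\beta N$.*
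2. *If some set that omits at most $\beta N$ tuples is fixable with at most $cN$ changes, then $\mathrm{opt}(r^w)\le(c+\beta\,\mathrm{mlc}(\Delta^w))N$.*

*Proof.* In a consistent update of $r^w$, the tuples that are unchanged on a given copy of $X$ form a fixable set. Hence each copy contains at least $\beta N$ changed cells.

For the second claim, fix the given set. Give each omitted tuple private values on a minimum set of attributes that meets every lhs. The omitted tuples then take part in no violation. ∎

### 4.2 Linear Hardness

*Proof of Theorem 4.* Let $w=\lfloor(k-4)/7\rfloor$ and $\eta=1/(3(7w+4))$. With $\kappa$ as in Lemma 2, choose $\tau>0$ such that $2\tau^\kappa\le1/15$. We reduce from Proposition 1 with $\zeta<0.08\,\eta\tau^2$. The construction adapts Håstad's three-query test [6] to an unbounded set of answers.

**Construction.** The free attributes are $C_1,\dots,C_4$, and $X=\{A_1,A_1',A_2,A_2',A_3,P,Q\}$. The FDs are

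$$A_1\to C_1\leftarrow A_1',\qquad A_2\to C_2\leftarrow A_2',\qquad A_3\to C_3,$$
$$QC_3\to A_3,\qquad C_1C_2\to C_4,\qquad PC_4\to C_3.$$

To sample a tuple, choose an edge $e=(u,v)$ and uniform $x\in\{0,1\}^{L'}$ and $y\in\{0,1\}^L$. Let $x'$, $y'$ and $z$ be $\eta$-noisy copies of $x$, $y$ and $y\oplus(x\circ\pi_e)$, respectively. The free cells are $0$, and the others are as follows.

| $A_1$ | $A_1'$ | $A_2$ | $A_2'$ | $A_3$ | $P$ | $Q$ |
|---|---|---|---|---|---|---|
| $(v,x)$ | $(v,x')$ | $(u,y)$ | $(u,y')$ | $(u,z)$ | $e$ | $(u,\{z,\bar z\})$ |

**From a labeling to a fixable set.** Let $\ell$ satisfy every edge. Omit a tuple if one of its three noisy copies resamples the coordinate selected by $\ell$. This omits a fraction of at most $3\eta$. In the other tuples, set

$$C_1=x(\ell(v)),\qquad C_2=y(\ell(u)),\qquad C_3=z(\ell(u))=C_1\oplus C_2,\qquad C_4=(C_1,C_2).$$

All FDs hold. In particular, $QC_3\to A_3$ holds because the bit at $\ell(u)$ distinguishes $z$ from $\bar z$.

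**From a fixable set to a labeling.** Suppose that at least $2/3$ of the tuples form a fixable set. After fixing it, the FDs define functions $f_v,f'_v,g_u,g'_u,h_u,\varphi_e$ such that each of its tuples satisfies

$$C_1=f_v(x)=f'_v(x'),\qquad C_2=g_u(y)=g'_u(y'),\qquad C_3=h_u(z)=\varphi_e(C_1,C_2).$$

Extend these functions by distinct new values wherever they are undefined. By $QC_3\to A_3$, we have $h_u(z)\ne h_u(\bar z)$ for all $u$ and $z$.

Call a value of $f_v$ or $g_u$ *popular* if that function takes it with probability at least $\tau$. By Lemma 2, with probability at least $2/3-2\tau^\kappa\ge0.6$, both $f_v(x)$ and $g_u(y)$ are popular and $h_u(z)=\varphi_e(f_v(x),g_u(y))$. The same event with $\bar z$ in place of $z$ is disjoint from this one, so it has probability at most $0.4$.

For a given edge, let $F_a$ and $G_b$ be the indicators of $f_v=a$ and $g_u=b$, and let
$$H_{ab}(z)=\mathbf 1[h_u(z)=\varphi_e(a,b)]-\mathbf 1[h_u(\bar z)=\varphi_e(a,b)].$$
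Then $\|H_{ab}\|_2\le1$, and $\hat H_{ab}(S)=0$ for even $|S|$. Let $\pi_e^{\oplus}(S)$ be the set of labels with an odd number of preimages in $S$. Subtracting the two probabilities and expanding gives

$$0.2\le\mathbb E_e\sum_{a,b\text{ popular}}\ \sum_{|S|\text{ odd}}\hat F_a(\pi_e^\oplus(S))\,\hat G_b(S)\,\hat H_{ab}(S)\,(1-\eta)^{|S|}.$$

There are at most $\tau^{-2}$ popular pairs. By Cauchy–Schwarz,

$$0.04\,\tau^2\le\mathbb E_e\sum_{a,b}\ \sum_{|S|\text{ odd}}\hat F_a(\pi_e^\oplus(S))^2\,\hat G_b(S)^2\,(1-\eta)^{2|S|}. \tag{2}$$

Let each $v$ choose a set $T$ with probability $\sum_a\hat F_a(T)^2$, and let each $u$ choose a set $S$ with probability $\sum_b\hat G_b(S)^2$. These are distributions by Parseval's identity. Each vertex takes a uniform element of its set as its label, or any label if the set is empty.

If $|S|$ is odd and $T=\pi_e^\oplus(S)$, then $T$ is nonempty and each of its elements has a preimage in $S$. The edge is then satisfied with probability at least $1/|S|\ge2\eta(1-\eta)^{2|S|}$. By (2), the game has value at least $0.08\,\eta\tau^2>\zeta$.

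**The gap.** The set $\Delta^w$ has $7w+4\le k$ attributes. By Lemma 7, value $1$ gives $\mathrm{opt}(r^w)\le(4+3\eta(7w+4))N=5N$. Value at most $\zeta$ gives $\mathrm{opt}(r^w)\ge wN/3$. The gap is $w/15\ge(k-10)/105>k/125$. ∎

### 4.3 Forcing Almost Every Cell to Change

In the previous construction, one change disables a whole copy of the test. We now make the test survive almost any set of changes by storing labels as shares, as in Shamir's scheme [19]. The view of a unique game as a partition problem on vertex–label pairs follows Steurer and Vishnoi [20].

*Proof of Theorem 5(1).* Let $n=\lfloor\sqrt{k-1}\rfloor$, so that $(n-1)^2\ge(\sqrt k-2)^2>k-4\sqrt k$. Take a game from UGC with a small $\zeta<1/n$, and fix distinct nonzero $\alpha_1,\dots,\alpha_n\in\mathbb F_q$.

**Construction.** The attributes are $C$ and $A_{i,j}$ for $i,j\in[n]$. For all $i$ and all $j\ne j'$, we have the FDs
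$$A_{i,j}A_{i,j'}\to C\qquad\text{and}\qquad A_{i,j}C\to A_{i,j'}.$$

To sample a tuple, choose a random $v\in V$, independent edges $e_i=(u_i,v)$ at $v$ for $i\in[n]$, and independent uniform $b,s_1,\dots,s_n\in\mathbb F_q$. With $a_i=\pi_{e_i}^{-1}(b)$, set $A_{i,j}=(u_i,\ a_i+\alpha_js_i)$ and $C=0$.

**From a labeling to a consistent update.** Let $\ell$ satisfy a fraction of at least $1-\zeta$ of the edges. If all edges of a tuple are satisfied, set $C=b-\ell(v)$, which equals $a_i-\ell(u_i)$ for every $i$. Otherwise, give the tuple private values in all $A_{i,j}$.

Among tuples of the first kind, any two of $A_{i,1},\dots,A_{i,n},C$ determine $(u_i,a_i,s_i)$. Hence the FDs hold. The average cost per tuple is at most $1+n^3\zeta$.

**From a consistent update to a labeling.** Suppose that the game has value at most $\zeta$, and consider a consistent update. Fix $i\ne i'$, $j\ne j'$ and $l\ne l'$. We claim that a fraction of at most $2\zeta$ of the tuples retain all of $A_{i,j},A_{i,j'},A_{i',l},A_{i',l'}$.

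Among the tuples that retain $A_{i,j}$ and $A_{i,j'}$, the $C$-value is a partial function $g(u_i,a_i,s_i)$. For fixed $u$ and $c$, the FD $A_{i,j}C\to A_{i,j'}$ makes $(a,s)\mapsto a+\alpha_js$ injective on the pairs with $g(u,a,s)=c$. So there are at most $q$ such pairs. Writing $p_c(u,a)=\Pr_s[g(u,a,s)=c]$, we get

$$\sum_a p_c(u,a)\le1\qquad\text{and}\qquad\sum_c p_c(u,a)\le1. \tag{3}$$

Define $p'_c$ in the same way from $i',l,l'$. For $v\in V$, let $p_c(v,b)$ be the average of $p'_c(u,\pi_e^{-1}(b))$ over the edges $e=(u,v)$. These numbers also satisfy (3). The fraction in the claim is at most $\mathbb E_e\theta_e$, where
$$\theta_e=\frac1q\sum_{c,a}p_c(u,a)\,p_c(v,\pi_e(a)).$$

We round in the manner of Kleinberg and Tardos [11]. In each round, choose $c$ uniformly from the $M$ values in the updated $C$-column. Every unlabeled vertex $x$ independently takes label $a$ with probability $p_c(x,a)$, and otherwise stays unlabeled.

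While both endpoints of $e$ are unlabeled, a round labels at least one of them with probability at most $2q/M$. It labels both and satisfies $e$ with probability $q\theta_e/M$. Thus $e$ is eventually satisfied with probability at least $\theta_e/2$. This gives $\mathbb E_e\theta_e\le2\zeta$, as claimed.

By a union bound, all but a fraction $2n^6\zeta$ of the tuples have at most one index $i$ for which two of the cells $A_{i,j}$ are retained. Such a tuple retains at most $2n-1$ of these $n^2$ cells. The average cost per tuple is therefore at least $(1-2n^6\zeta)(n-1)^2$. The gap tends to $(n-1)^2$ as $\zeta\to0$. ∎

### 4.4 Optimality of $2\,\mathrm{mlc}(\Delta)$

To gain the factor $2$, the cheap repair must leave about half of the tuples untouched. We achieve this with the subcube test of Bansal and Khot [3], which we analyze for arbitrary values in place of bits.

*Proof of Theorem 5(2).* Fix a small rational $\eta>0$. Choose $\tau\in(0,1)$ with $4\tau^\kappa\le\eta/8$. Take $\gamma,\xi,D$ from Lemma 3 for $\alpha=\eta\tau/8$, and choose $d$ with $(1-\gamma)^{d-1}\le\eta/2$. Take a game from UGC with $\zeta<\min\{\eta/d,\ \eta\xi/(4D)\}$.

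**Construction.** The only free attribute is $C$. The others are $H$, and $A_{i,y}$ and $Q_{i,y}$ for $i\in[d]$ and $y\in\{0,1\}^L$. The FDs are
$$HA_{i,y}\to C\qquad\text{and}\qquad HQ_{i,y}C\to A_{i,y}.$$
We have $\mathrm{mlc}(\Delta^m)=m$, since the copies of $H$ meet every lhs and the $m$ copies of $HA_{i,y}$ are disjoint.

To sample a tuple, choose a random $v\in V$ and independent edges $e_i=(u_i,v)$ at $v$ for $i\in[d]$. Choose an $\eta$-random subcube $K$, given by a point $x$ and a set $S$ of unrestricted coordinates. Let $K_i=\{y\circ\pi_{e_i}:y\in K\}$. Set $H=C=0$, and fill the other cells as follows.

- If $y\in K_i$, then $A_{i,y}=(u_i,0)$ and $Q_{i,y}=u_i$.
- If $y\notin K_i$ and $\bar y\in K_i$, then $A_{i,y}=(u_i,1)$ and $Q_{i,y}=u_i$.
- Otherwise, both values are private.

**From a labeling to a fixable set.** Let $\ell$ satisfy a fraction of at least $1-\zeta$ of the edges. Keep the tuples in which all $e_i$ are satisfied and $\ell(v)\notin S$. This omits a fraction of at most $2\eta$.

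In the kept tuples, set $C=x(\ell(v))$, which changes at most half of all tuples. A kept tuple with $A_{i,y}=(u,b)$ now has $C=y(\ell(u))\oplus b$. Both kinds of FDs follow.

**From a fixable set to a labeling.** Suppose that a fixable set contains more than a fraction $2\eta$ of the tuples. Fix it, and drop the tuples with $S=L$. More than a fraction $\eta$ remains.

The remaining tuples with $u_i=u$ and $y\in K_i$ share a $C$-value, which we call $g_{i,u}(y)$. If there is no such tuple, we use a distinct new value. No remaining $K_i$ contains complementary points, so the second FD gives $g_{i,u}(y)\ne g_{i,u}(\bar y)$.

Given $v$ and $K$, let $p_{i,c}$ be the probability, over an edge $e=(u,v)$, that $g_{i,u}(y\circ\pi_e)=c$ for all $y\in K$. Then
$$\eta<\mathbb E\sum_c\prod_ip_{i,c}\le\frac1d\sum_i\mathbb E\sum_cp_{i,c}^d.$$
Fix $i$ with $\mathbb E\sum_cp_{i,c}^d>\eta$. Since $\sum_cp_{i,c}^d\le(\max_cp_{i,c})^{d-1}$, with probability more than $\eta/2$ some $c$ has $p_{i,c}\ge1-\gamma$.

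Let $G_{u,c}$ be the indicator of $g_{i,u}=c$, and let $F_{v,c}(y)=\mathbb E_{e=(u,v)}G_{u,c}(y\circ\pi_e)$. Then $\sum_cF_{v,c}=1$ and $\mathbb EF_{v,c}\le1/2$. Say that $c$ *dominates* $K$ if $F_{v,c}\ge1-\gamma$ throughout $K$. We have shown that some value dominates $K$ with probability more than $\eta/2$. For a fixed $v$, we bound two contributions to this event.

- *Values with $\mathbb EF_{v,c}<\tau$.* Two independent uniform points of $K$ are distributed as a uniform point and its $\eta$-noisy copy. Since $(1-\gamma)^2\ge1/4$, Lemma 2 bounds the contribution by $4\tau^\kappa\le\eta/8$.
- *Other values with $\mathrm{Inf}^{\le D}_b(F_{v,c})\le\xi$ for all $b$.* There are at most $1/\tau$ of them, so Lemma 3 bounds the contribution by $\eta/8$.

Hence, with probability at least $\eta/4$ over $v$, there are $c$ and $b$ with $\mathrm{Inf}_b^{\le D}(F_{v,c})>\xi$. Give each such $v$ the label $b$.

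Put $I_u(a)=\sum_c\mathrm{Inf}_a^{\le D}(G_{u,c})$. Parseval's identity gives $\sum_aI_u(a)\le D$, so we can give $u$ each label $a$ with probability at least $I_u(a)/D$. By convexity, every labeled $v$ has $\mathbb E_{e=(u,v)}I_u(\pi_e^{-1}(b))>\xi$. The game therefore has value at least $\eta\xi/(4D)>\zeta$.

**The gap.** By Lemma 7, it is NP-hard to distinguish $\mathrm{opt}(r^m)\le(\frac12+2\eta m)N$ from $\mathrm{opt}(r^m)\ge m(1-2\eta)N$. The ratio tends to $2m$ as $\eta\to0$. ∎

## 5 Unary Functional Dependencies

### 5.1 A Square-Root Approximation

Kimelfeld and Livshits [10] reduce multiway cut to repairing under $A\to B\leftarrow C$. We use a connection in the opposite direction, valid for every unary $\Delta$.

For each attribute $B$, define an undirected graph $G_B$. Its nodes are the tuple identifiers and the pairs $(A,a)$, where $A\to B\in\Delta^+$ and $a$ occurs in column $A$. This includes the case $A=B$. For each such $A$, the cell $(i,A)$ is an edge between $i$ and $(A,r[i][A])$. The nodes $(B,b)$ are the *terminals* of $G_B$.

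A set $D$ of cells is *separating* if, for every $B$, no two terminals are connected in $G_B-D$.

**Lemma 8.** *The cells changed by a consistent update form a separating set. Conversely, given a separating set $D$, one can find in polynomial time a consistent update that changes only cells of $D$.*

*Proof.* Consider a path of unchanged cells from $(B,b)$ to $(B,b')$ in $G_B$. In the update, consecutive tuples on the path agree on an attribute that determines $B$. So all of them agree on $B$, and $b=b'$.

Conversely, set $r'[i][B]=b$ if the component of $i$ in $G_B-D$ contains $(B,b)$. If it contains no terminal, use a new value specific to that component. Cells outside $D$ are unchanged. Suppose that $A\to B\in\Delta^+$ and two tuples of $r'$ agree on $A$. They are connected in $G_A-D$, which is a subgraph of $G_B-D$. Hence they agree on $B$. ∎

*Proof of Theorem 6(1).* We use the distance relaxation of multiway cut and grow balls around the terminals, in the spirit of [5]. Doing this for $k$ graphs would ordinarily lose a factor of $k$. The saving comes from keeping the radius away from zero and charging the cost tuple by tuple.

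**Algorithm.** Find lengths $x_e\ge0$ for the cells that minimize $\sum_ex_e$, subject to distinct terminals being at distance at least $1$ in every $G_B$. With distance variables, this is a linear program of polynomial size. By Lemma 8, its value is at most $\mathrm{opt}(r)$.

Let $d_B(z)$ be the distance in $G_B$ from node $z$ to its nearest terminal. Call a cell *long* if its length is at least $1/7$, and *short* otherwise. Choose $\theta$ uniformly from $[2/7,3/7]$. An edge of $G_B$ *crosses in $G_B$* if one endpoint has $d_B\le\theta$ and the other has $d_B>\theta$. Let $D$ consist of the long cells and the cells that cross in some $G_B$. Return the update given by Lemma 8.

**Correctness.** Suppose that a path in $G_B-D$ joins distinct terminals. It has no crossing edge, so all its nodes have $d_B\le3/7$. Assign each node a nearest terminal. Some edge of the path joins nodes with different terminals. This edge is short, so those terminals are at distance less than $3/7+1/7+3/7=1$, a contradiction.

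**Cost.** Fix a tuple $i$, and let $c_i=\sum_Ax_{(i,A)}$. It has at most $7c_i$ long cells.

If a short cell $(i,A)$ crosses in $G_B$, then *the cell $(i,B)$ is long*. Otherwise $d_B(i)<1/7$, and both endpoints of $(i,A)$ would have $d_B<2/7\le\theta$. This gives two bounds on the number of short cells of $i$ in $D$.

First, only $7c_i$ graphs $G_B$ are relevant, and in each the cell $(i,A)$ crosses with probability at most $7x_{(i,A)}$. So the expected number is at most $49c_i^2$.

Second, we must have $A\ne B$, so $A$ is the lhs of an FD. For unary FDs, there are exactly $\mathrm{mlc}(\Delta)$ such attributes.

The expected number of cells of $i$ in $D$ is thus at most
$$7c_i+\min\{49c_i^2,\ \mathrm{mlc}(\Delta)\}\le\bigl(7+7\sqrt{\mathrm{mlc}(\Delta)}\bigr)c_i.$$
Summing over $i$ proves the ratio. The set $D$ changes only when $\theta$ passes one of the numbers $d_B(z)$, so we can try all possibilities deterministically. ∎

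### 5.2 Cutting Bundles

For the lower bound, we use a variant of the label cut problem [21]. An instance of *$m$-Bundle Cut* has a set of nodes, including two terminals $\mathbf 0$ and $\mathbf 1$, and a multiset of *bundles*. A bundle is a sequence of $m$ node pairs $(x_i,x'_i)$.

A *solution* consists of $m$ Boolean functions $f_1,\dots,f_m$ on the nodes, with $f_i(\mathbf 0)=0$ and $f_i(\mathbf 1)=1$. It *cuts* a bundle if $f_i(x_i)\ne f_i(x'_i)$ for some $i$.

**Lemma 9.** *Let $m=2^h$ with $h\ge4$. It is NP-hard to distinguish instances of $m$-Bundle Cut where some solution cuts a fraction of at most $3h/m$ of the bundles from those where every solution cuts a fraction of more than $1/2500$.*

It matters that the second fraction does not depend on $m$, because our encoding pays an overhead for every bundle, whether or not it is cut.

The full proof is in Appendix B. In outline, each vertex in $U$ gets a hypercube that is joined to both terminals. Most bundles are built from one small random set $Z$ of labels, and a correct labeling cuts them only if $Z$ contains the correct label. Conversely, each $f_i$ cuts a fraction $\Omega(1/m)$ of its pairs. A solution that cuts few bundles must therefore concentrate its cuts on a small family of sets $Z$. We decode a labeling from this family.

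### 5.3 From Bundles to Repairs

*Proof of Theorem 6(2).* Let $m=2^h$ and $w=m^2$, and identify $[m]$ with $\{0,1\}^h$.

**Construction.** The attributes are $B_i$ for $i\in\{0,1\}^h$, and $A^c$ and $A^c_{j,b}$ for $c\in[w]$, $j\in[h]$ and $b\in\{0,1\}$. The FDs are
$$A^c\to B_i\ \text{ for all }i,\qquad A^c_{j,b}\to B_i\ \text{ whenever }i_j=b.$$

Take an instance of Lemma 9 with $N$ bundles. For each bundle, we create two binary trees of tuples, $t_s$ and $t'_s$, indexed by the binary strings $s$ of length at most $h$. Their $B_i$-cells are $0$. For every $c$, we link them as follows.

- For $s$ of length $j-1<h$ and a bit $b$, the tuples $t_s$ and $t_{sb}$ share an $A^c_{j,b}$-value that no other tuple has. So do $t'_s$ and $t'_{sb}$.
- The two roots share an $A^c$-value that no other tuple has.
- The leaves $t_i$ and $t'_i$ have the $A^c$-values $(i,x_i)$ and $(i,x'_i)$, respectively.

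As in [10], we fix values by using many copies of a tuple. For every $i$ and terminal $\mathbf b$, we add $wN$ *anchors* that have $(i,\mathbf b)$ in every $A^c$, the bit $b$ in $B_i$, and $0$ in the other $B$-attributes. All unspecified values are private.

**From a solution to a consistent update.** Suppose that $f_1,\dots,f_m$ cut at most $3hN/m$ bundles. Whenever $s$ is a prefix of $i$, set $t_s[B_i]=f_i(x_i)$ and $t'_s[B_i]=f_i(x'_i)$. This costs at most $2m(h+1)$ per bundle. For each cut bundle, also give one root private values in all $w$ attributes $A^c$.

We check the three kinds of links. The tuples $t_s$ and $t_{sb}$ agree on every $B_i$ with $i_j=b$, since $s$ is a prefix of such an $i$ exactly when $sb$ is. The roots of an uncut bundle agree on all $B_i$. A leaf or anchor with $A^c=(i,x)$ has $f_i(x)$ in $B_i$ and $0$ in the other $B$-attributes. So the update is consistent, and its cost is at most $(2m(h+1)+3hm)N\le6hmN$.

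**From a consistent update to a solution.** Consider a consistent update of cost at most $wN/2500$. Every group of anchors has an unchanged member. For some $c$, at most $N/2500$ cells are changed in the attributes with superscript $c$.

Let $f_i(x)=1$ if some updated tuple has $A^c=(i,x)$ and $B_i=1$, and let $f_i(x)=0$ otherwise. All tuples with $A^c=(i,x)$ agree on $B_i$, so the anchors ensure that this is a solution.

Suppose that the tuples of a bundle are unchanged on the attributes with superscript $c$. Then $B_i$ is constant along the path from $t_i$ through the two roots to $t'_i$. Hence $f_i(x_i)=f_i(x'_i)$ for all $i$. The solution therefore cuts at most $N/2500$ bundles.

**The gap.** The gap is $m/(15000h)$, and there are $m+(2h+1)m^2\le3hm^2$ attributes. Take the largest $h$ with $3h4^h\le k$. Then $m=\Theta(\sqrt{k/\log k})$, and the gap is $\Omega(\sqrt k/\log^{3/2}k)$. ∎

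## 6 Conclusions

Unless $\mathrm P=\mathrm{NP}$, the best worst-case ratio for U-repairs over $k$ attributes is $\Theta(k)$, already for left-hand sides of size two. For unary FDs it is $\sqrt k$, up to a polylogarithmic factor. Under UGC, the threshold as a function of $\mathrm{mlc}(\Delta)$ is exactly $2\,\mathrm{mlc}(\Delta)$. Our algorithm is analyzed tuple by tuple, so it also handles weighted tuples.

Two quantitative gaps remain: the interval between $k-4\sqrt k$ and $2k$, and the factor $\log^{3/2}k$ for unary FDs. Moreover, our bounds describe the hardest FD sets with a given parameter. Determining the best ratio for each individual FD set remains open.

## A Missing Proof of Section 2

*Proof of Lemma 3.* Write $F(K)$ for the average of $F$ over an $\eta$-random subcube $K$. The theorem of [15] gives $\gamma_0,\xi_0\in(0,1)$, depending only on $\eta$ and $\alpha$, such that $\Pr[G(K)>1-\gamma_0]\le\alpha/2$ for every $[0,1]$-valued $G$ with mean $1/2$ and all influences $\sum_{S\ni a}\hat G(S)^2$ at most $\xi_0$.

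We may assume that $\mathbb EF=1/2$. Indeed, replacing $F$ by $1-(1-F)/(2-2\,\mathbb EF)$ decreases no value and increases no low-degree influence.

Let $G(y)$ be the expectation of $F$ at an $s$-noisy copy of $y$. Then
$$\mathbb E(F(K)-G(K))^2=\sum_S(1-\eta)^{|S|}\bigl(1-(1-s)^{|S|}\bigr)^2\hat F(S)^2\le s^2\max_{j\ge0}j^2(1-\eta)^j.$$
Choose $s>0$ so small that $\Pr[|F(K)-G(K)|\ge\gamma_0/2]\le\alpha/2$.

The influence of $a$ on $G$ is at most $\mathrm{Inf}_a^{\le D}(F)+(1-s)^{2D}$. It therefore suffices to take $\gamma=\gamma_0/2$, $\xi=\xi_0/2$, and $D$ with $(1-s)^{2D}\le\xi_0/2$. ∎

## B Missing Proof of Section 5

*Proof of Lemma 9.* We reduce from Proposition 1 with $J=4m^2$ and $\zeta=1/(4m^2)$. Let $\delta=2h/m\le1/2$, so that $(1-\delta)^m\le m^{-2}$. Write
$$\nu(S)=1-(1-\delta)^{|S|}$$
for the probability that a $\delta$-random set meets $S$. Note that $\nu(S)\ge1/2$ when $|S|\ge m$.

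For a bit $b$ and $0\le t\le m$, let $\mu_{b,t}$ be the product distribution on $\{0,1\}^L$ in which each coordinate differs from $b$ with probability $p_t=(1-\delta)^t/2$. Let $y^{Z\leftarrow b}$ be $y$ with the coordinates in $Z$ set to $b$. If $y\sim\mu_{b,t-1}$ and $Z$ is $\delta$-random, then $y^{Z\leftarrow b}\sim\mu_{b,t}$.

**Construction.** The nodes are the terminals and the pairs $(u,y)$ with $u\in U$ and $y\in\{0,1\}^L$. To sample a bundle, choose one of the following three kinds uniformly, and sample a *seed* of that kind. Then sample $m$ pairs independently given the seed. Each pair uses its own uniform bit $b$ and uniform $t\in[m]$.

- *Terminal.* The seed is a random $u\in U$. A pair joins the terminal $\mathbf b$ to $(u,y)$, where $y\sim\mu_{b,m}$.
- *Step.* The seed is a random $u\in U$ and a $\delta$-random $Z\subseteq L$. A pair joins $(u,y)$ to $(u,y^{Z\leftarrow b})$, where $y\sim\mu_{b,t-1}$.
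- *Noise.* The seed is a random $v\in V$ and a $\delta$-random $Z\subseteq L'$. For a pair, choose an edge $e=(u,v)$ at $v$ and $y\sim\mu_{b,t}$. Obtain $y'$ by resampling the coordinates in $\pi_e^{-1}(Z)$ according to $\mu_{b,t}$, and join $(u,y)$ to $(u,y')$.

**From a labeling to a solution.** If $\ell$ satisfies every edge, set $f_i(u,y)=y(\ell(u))$ for all $i$. A terminal bundle is cut with probability at most $mp_m\le\delta$. A step bundle is cut only if $\ell(u)\in Z$, and a noise bundle only if $\ell(v)\in Z$. So the cut probability is at most $\delta<3h/m$.

**From a solution to a labeling.** Suppose that a solution cuts a random bundle with probability at most $1/2400$. We show that the game has value more than $\zeta$. Put $\sigma=1/400$.

For a seed, let $\psi=\sum_i\Pr[f_i\text{ cuts a random pair}\mid\text{seed}]$. The seed is *heavy* if $\psi>1$, and *light* otherwise. By independence, its bundle is cut with probability at least $1-e^{-\psi}\ge\min\{\psi,1\}/2$. Hence $\mathbb E\min\{\psi,1\}\le\sigma$ for each kind. For each kind and a uniform $i\in[m]$, it follows that

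$$\Pr[\text{heavy}]\le\sigma,\qquad\Pr[\text{light, and }f_i\text{ cuts a random pair}]\le\sigma/m. \tag{4}$$

Let $\gamma_u$ and $\gamma_v$ be the probabilities, over $Z$, that the seeds $(u,Z)$ and $(v,Z)$ are heavy.

*Step 1: most of the functions are sensitive to noise.* Fix $u$ and $i$, and let $f=f_i(u,\cdot)$. Define

$$\alpha=\sum_b\Pr_{y\sim\mu_{b,m}}[f(y)\ne b],\qquad \beta_{b,t}=\Pr_{Z,\ y\sim\mu_{b,t-1}}\bigl[(u,Z)\text{ light},\ f(y)\ne f(y^{Z\leftarrow b})\bigr],$$

and $\beta=\sum_{b,t}\beta_{b,t}$. By (4), averaging over $u$ and $i$ gives $\mathbb E\gamma_u\le\sigma$, $\mathbb E\alpha\le4\sigma$ and $\mathbb E\beta\le2\sigma$. Call $(u,i)$ *typical* if $\gamma_u+\alpha+\beta\le1/8$. By Markov's inequality, this fails with probability at most $56\sigma$.

Let $\hat f_{b,t}$ denote the Fourier coefficients of $f$ under $\mu_{b,t}$, and put
$$\omega_{u,i}(S)=2\sum_b\sum_{t=1}^m\hat f_{b,t}(S)^2.$$
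We claim that every typical pair satisfies

$$\sum_S\omega_{u,i}(S)\,\nu(S)\ge1/3. \tag{5}$$

Let $a_{b,t}$ be the mean of $f$ under $\mu_{b,t}$. We have $a_{0,0}=a_{1,0}$ and $a_{1,m}-a_{0,m}=1-\alpha$. Therefore $\sum_{b,t}|a_{b,t}-a_{b,t-1}|\ge1-\alpha$.

Fix $b$ and $t$, and let $H(Z)=\mathbb E_{y\sim\mu_{b,t-1}}f(y^{Z\leftarrow b})$. Its mean is $a_{b,t}$. Apply the triangle inequality through $H(Z)$, and integrate over the light $Z$. With $Z'$ an independent copy of $Z$, we get

$$(1-\gamma_u)\,|a_{b,t}-a_{b,t-1}|\le\beta_{b,t}+\mathbb E|H(Z)-a_{b,t}|\le\beta_{b,t}+\Pr[f(y^{Z\leftarrow b})\ne f(y^{Z'\leftarrow b})].$$

In any coordinate, each of $y^{Z\leftarrow b}$ and $y^{Z'\leftarrow b}$ differs from $b$ with probability $p_t$, and both do with probability $p_t(1-\delta)$. The coordinates are independent. So the two points are distributed as a sample of $\mu_{b,t}$ and a copy in which each coordinate is resampled with probability $\delta'=\delta/(1-p_t)\le2\delta$.

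By concavity, $1-(1-\delta')^{|S|}\le2\nu(S)$. Hence (1) bounds the last probability by $4\sum_S\hat f_{b,t}(S)^2\nu(S)$. Summing over $b$ and $t$ gives
$$2\sum_S\omega_{u,i}(S)\,\nu(S)\ge(1-\gamma_u)(1-\alpha)-\beta\ge7/8,$$
which proves (5).

*Step 2: the heavy seeds define short lists.* For $T\subseteq L'$, let
$$\lambda_v(T)=\Pr_Z[(v,Z)\text{ is light and }Z\cap T\ne\emptyset].$$
Call a nonempty $T$ *special* for $v$ if $\lambda_v(T)\le\nu(T)/2$. Let $\Lambda_v$ be the union of a maximal family of pairwise disjoint special sets. Then $\Lambda_v$ meets every special set. We claim that

$$\gamma_v<1/12\quad\Longrightarrow\quad|\Lambda_v|<m. \tag{6}$$

We may assume that the family is nonempty. Let $X$ count its members that meet $Z$, and let $\bar x=\mathbb EX$. Since $X$ is a sum of independent indicators, $\mathbb EX^2\le\bar x+\bar x^2$. Since the members are special, $\mathbb E[X\cdot\mathbf 1_{\text{heavy}}]\ge\bar x/2$. Cauchy–Schwarz now gives $\gamma_v\ge\bar x/(4+4\bar x)$. If $\gamma_v<1/12$, then $\nu(\Lambda_v)\le\bar x<1/2$, which proves (6).

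*Step 3: decoding.* Each $u$ chooses a uniform $i$. If $(u,i)$ is typical, it chooses a set $S$ with probability proportional to $\omega_{u,i}(S)\nu(S)$, and takes a uniform element of $S$ as its label. The set $S$ is nonempty because $\nu(\emptyset)=0$. Each $v$ takes a uniform element of $\Lambda_v$. Labels left undefined are arbitrary.

Consider a random edge $e=(u,v)$. By (1) and the bound (4) for noise seeds,
$$\mathbb E_{e,i}\sum_S\omega_{u,i}(S)\,\lambda_v(\pi_e(S))\le2\sigma.$$
Together with (5), this shows that the chosen set $S$ satisfies
$$\mathbb E\bigl[\mathbf 1_{\text{typical}}\cdot\lambda_v(\pi_e(S))/\nu(S)\bigr]\le6\sigma.$$

Order $L$ arbitrarily, and let $S_0$ consist of the first $\min\{|S|,m\}$ elements of $S$. We exclude four events.

- The pair $(u,i)$ is not typical. This has probability at most $56\sigma$.
- The pair is typical and $\lambda_v(\pi_e(S))>\nu(S)/4$. This has probability at most $24\sigma$.
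- We have $\gamma_v\ge1/12$. This has probability at most $12\sigma$.
- The pair is typical and $\pi_e$ is not injective on $S_0$. Given $u$, the set $S$ is independent of $e$, so smoothness bounds the probability by $m^2/J=1/4$.

The total is at most $92\sigma+1/4<1/2$. Suppose that none of these events occurs. If $|S|\ge m$, then $|\pi_e(S)|\ge m$ and $\lambda_v(\pi_e(S))\ge1/2-1/12>\nu(S)/4$, a contradiction. So $|S|<m$, and $\pi_e$ is injective on $S$. Then $\nu(\pi_e(S))=\nu(S)$, so $\pi_e(S)$ is special and meets $\Lambda_v$.

By (6), both $S$ and $\Lambda_v$ have fewer than $m$ elements, so the chosen labels satisfy $e$ with probability at least $1/m^2$. The game therefore has value at least $1/(2m^2)>\zeta$. ∎
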